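\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
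\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\fq}{\mathfrak q}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Every link is the whole nodal set of a first eigenfunction]{Every link is the whole nodal set of a first eigenfunction, in every conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any link $L$ in a closed $3$-manifold is the entire nodal set of a complex-valued first eigenfunction of the Laplacian, for a metric that can be chosen in any given conformal class. If the manifold is orientable, the eigenfunction can be taken transverse to zero exactly when $L$ is null-homologous. In every dimension $d\geq3$ we determine which submanifolds of codimension $m\geq2$ are the transverse nodal set of an $m$-dimensional eigenspace, and we also give a realization theorem without transversality.
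\end{abstract}
\maketitle

\section{Introduction}\label{S.intro}

Consider a closed connected Riemannian manifold $M$ of dimension $d\geq3$. We list the eigenvalues of its Laplacian, with multiplicity, as $0=\la_0<\la_1\leq\la_2\leq\cdots$, and write $u_0,u_1,\dots$ for a basis of real eigenfunctions. When $\la_1=\la_2$, the function $u=u_1+iu_2$ is a complex-valued eigenfunction. In dimension three its nodal set $u^{-1}(0)$ is typically a \emph{link}, by which we mean a nonempty finite union of disjoint smoothly embedded circles.

Enciso, Hartley and Peralta-Salas~\cite{EHP} asked whether every knot is the nodal set of a complex-valued eigenfunction for some metric. We study the following strong form of their problem.

\begin{question}
Given a link $L$ in a closed $3$-manifold and a conformal class, is there a metric in that class with a complex-valued first eigenfunction whose nodal set is exactly $L$?
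\end{question}

The answer given in~\cite{EHP} is that a prescribed knot is \emph{one connected component} of $u^{-1}(0)$ for a suitable metric with $\la_1=\la_2$. The remaining components and the conformal class are not controlled. The results on high-energy eigenfunctions of the harmonic oscillator~\cite{EHP2}, and of the sphere and the torus~\cite{EPT}, also prescribe only some of the components.

More is known for real eigenfunctions. A connected separating hypersurface is the whole nodal set of $u_1$ for some metric~\cite{EP}, and up to a $C^0$-small deformation this can be achieved in any conformal class~\cite{EPS}. Nodal sets on the $2$-sphere are prescribed in~\cite{Kr}, and it has recently been shown that small deformations of a generic eigenfunction of a simple eigenvalue are eigenfunctions of nearby metrics~\cite{ADLT}.

In codimension two, controlling the whole nodal set brings in global topology. A transverse zero set in an orientable $3$-manifold is null-homologous, so the remaining links can only be realized by eigenfunctions that vanish degenerately along an entire curve. Such functions cannot be obtained from an approximation argument followed by an isotopy. Nevertheless, the answer to the question is always affirmative.

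\begin{theorem}\label{T.main}
Let $(M,g_0)$ be a closed connected Riemannian $3$-manifold and let $L\subset M$ be a link. There is a smooth metric $g$, conformal to $g_0$ and of the same volume, such that $\la_1=\la_2<\la_3$ and the eigenfunction $u=u_1+iu_2$ satisfies
\[
u^{-1}(0)=L\,.
\]
If $M$ is orientable, one can in addition arrange that $0$ be a regular value of $u$ if and only if $L$, with some orientation of its components, vanishes in $H_1(M;\ZZ)$.
\end{theorem}

Note that $L$ is not moved by any diffeomorphism. When $0$ is a regular value, the whole nodal set is structurally stable under $C^1$-small perturbations of $u$. In an orientable manifold this applies to the union of any knot and a parallel copy, which recovers the stable component of~\cite{EHP}.

The proof has three ingredients. First, a Yamabe-type equation shows that it is enough to construct an operator $-\Div(\si\nabla\,\cdot\,)+V$ with one negative eigenvalue and a suitable kernel. Second, in a thin tube around $L$ we find, for all boundary data in an open set, a potential that makes the solution vanish exactly on $L$. Third, we fill the rest of $M$ with a network of good conductors, which imposes those boundary data, prevents further zeros and fixes the multiplicity. Schauder's fixed point theorem joins the last two constructions. The reduction of a spectral problem to a matrix on a complete graph goes back to Colin de Verdi\`ere~\cite{CdV1,CdV2}, and thin conductors were used to create long-range couplings by Camar-Eddine and Seppecher~\cite{CS}.

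The method works in any dimension $d\geq3$, for any multiplicity $m\geq2$ and at any position in the spectrum. We prove that a submanifold of codimension $m$ is the transverse nodal set of an $m$-dimensional eigenspace, for a metric in a given conformal class, if and only if it is a regular level set of a map to $\RR^m$ (Theorem~\ref{T.trans}). If transversality is not required, every submanifold $\Si$ of codimension at least two with a nowhere vanishing normal field can be realized with any $m\geq3$. For $m=2$ it can be realized if and only if $H^1(M\setminus\Si;\RR)\neq0$ (Theorem~\ref{T.high}).

In Section~\ref{S.main} we derive Theorem~\ref{T.main} from Propositions~\ref{P.local} and~\ref{P.global}, which are proved in Sections~\ref{S.local} and~\ref{S.global}. Section~\ref{S.higher} contains the results in higher dimensions.

\section{Proof of the main theorem}\label{S.main}

The argument has four steps, corresponding to the three ingredients above and to the topological choices needed to combine them. With a view to Section~\ref{S.higher}, the first three steps are carried out in dimension $d\geq3$, for maps with $m\geq2$ real components. Unless otherwise stated, all operators, distances and integrals refer to $g_0$.

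\subsubsection*{Step 1: From Schr\"odinger operators to conformal metrics}

Let $\si>0$ and $V$ be smooth functions on $M$, and set
\[
\cL:=-\Div(\si\nabla\,\cdot\,)+V\,,\qquad \fq(u,v):=\int_M(\si\nabla u\cdot\nabla v+Vuv)\,.
\]

\begin{lemma}\label{L.conf}
Suppose that $\cL$ has exactly $k\geq1$ negative eigenvalues and a kernel of dimension $m$. Then there are a smooth function $\vp>0$ and a metric $g$, conformal to $g_0$ and of the same volume, such that
\begin{equation}\label{spec}
\la_{k-1}<\la_k=\cdots=\la_{k+m-1}<\la_{k+m}
\end{equation}
and the eigenspace of $\la_k$ is $\vp^{-1}\ker\cL$.
\end{lemma}

\begin{proof}
As in the negative case of the Yamabe problem~\cite{KW}, the equation
\[
\cL\vp+\si^{\frac d{d-2}}\vp^{\frac{d+2}{d-2}}=0
\]
has a smooth positive solution, because a small multiple of the ground state of $\cL$ is a subsolution and a large constant is a supersolution. For $g:=(\si\vp^2)^{2/(d-2)}g_0$ we get
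\[
\fq(\vp v,\vp v)=\int_M\big(\si\vp^2|\nabla v|^2+v^2\,\vp\cL\vp\big)=\int_M\big(|dv|_g^2-v^2\big)\,dV_g\,.
\]
Thus $g$ has exactly $k$ eigenvalues below $1$, and the eigenspace of $1$ is $\vp^{-1}\ker\cL$. A constant rescaling adjusts the volume.
\end{proof}

Dividing a map by $\vp$ changes neither its zero set nor the rank of its differential there.

\subsubsection*{Step 2: Exact vanishing in a thin tube}

Let $\Si\subset M$ be a closed submanifold whose components have codimension at least two. Let $T$ be its closed tubular neighborhood of radius $\eta$, and let $\Om$ be the closure of $M\setminus T$, which is connected. Near a component of codimension $c$, an orthonormal normal frame and the exponential map give coordinates $(y,z)$ on $T$. Here $y\in\Si$, the point $z$ lies in the closed unit ball $B\subset\RR^c$, and $r:=|z|$ is the distance to $\Si$ divided by $\eta$.

A \emph{model} on this component is a map $R(y)P(z)$, where $R$ is a smooth $O(m)$-valued function, equal to the identity unless $m=2$, and $P:\RR^c\to\RR^m$ is one of the following:
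\begin{itemize}
\item[(A)] $m=c$ and $P(z)=z$.
\item[(B)] $m=c=2$ and $P(z)=(\Real(z_1+iz_2)^n,\Imag(z_1+iz_2)^n)$, with $n\geq1$.
\item[(C)] $m,c\geq2$ are arbitrary, and $P_i$ is a nonzero homogeneous harmonic polynomial of degree $i$ depending only on $z_1$ and $r$. We take $P_1=z_1$ and $P_2=r^2-cz_1^2$.
\end{itemize}
In each case $P_i$ is harmonic and homogeneous of some degree $n_i\geq1$, and $P$ vanishes only at the origin. In case (C) we do not require the normal bundle to be trivial. A unit normal field suffices to define $z_1$.

Fix a model on each component, and let $b_0:\pd T\to\RR^m\setminus\{0\}$ be the restriction of the models to $\pd T$. For small $\eta$ the barrier $\eta^2(1-r^2)$ shows that
\begin{equation}\label{mp}
\De U=WU\ \text{ in }T\,,\quad |W|\leq\frac1{2\eta^2}\qquad\Longrightarrow\qquad \sup_T|U|\leq2\sup_{\pd T}|U|\,.
\end{equation}

\begin{proposition}\label{P.local}
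For all small enough $\eta$ there are $\ep>0$ and a continuous map $b\mapsto W_b$ from
\[
\cB:=\{b\in C^0(\pd T,\RR^m):\|b-b_0\|_\infty\leq\ep\}
\]
to a bounded subset of $C^1(T)$ with the following properties.
\begin{enumerate}
\item $W_b$ is smooth, supported in $\{r\leq\frac12\}$, and $|W_b|\leq1/(2\eta^2)$.
\item The zero set of the solution of $\De w=W_bw$ in $T$, $w|_{\pd T}=b$, is exactly $\Si$. On the components where $P(z)=z$, the differential of $w$ has rank $m$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{S.local}.

\subsubsection*{Step 3: Extension without further zeros}

The next result, proved in Section~\ref{S.global}, says that one of these local solutions extends to $M$ provided that a topological condition holds.

\begin{proposition}\label{P.global}
Suppose that $b_0$ extends to a continuous map $F:\Om\to\RR^m\setminus\{0\}$. If $m=2$, suppose also that $F$ is surjective on fundamental groups. Then for each $k\geq1$ there are $b\in\cB$ and an operator $\cL$ as in Step~1 such that:
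\begin{enumerate}
\item $\si=1$ and $V=W_b$ in $T$.
\item $\cL$ has exactly $k$ negative eigenvalues and a kernel of dimension $m$.
\item A basis of the kernel defines a map $u:M\to\RR^m$ that equals $b$ on $\pd T$ and has no zeros in $\Om$.
\end{enumerate}
\end{proposition}

By~\eqref{mp}, this map coincides in $T$ with the solution $w$ of Proposition~\ref{P.local}. Hence $u^{-1}(0)=\Si$, and Lemma~\ref{L.conf} turns $\ker\cL$ into an eigenspace with the same nodal set.

\subsubsection*{Step 4: Choice of the models}

Now take $d=3$, $m=2$, $k=1$ and $\Si=L$. The normal bundle of a circle in a $3$-manifold always has a unit section. Since $\chi(\Om)=\frac12\chi(\pd\Om)=0$ and $\pd\Om\neq\emptyset$, the first Betti number of $\Om$ is positive. So there is a map $F_0:\Om\to\SS^1$ that is surjective on fundamental groups.

Consider a component of $\Si$, and let $n$ be the degree of $F_0$ on its meridian. If the normal bundle is not trivial, then it is not orientable, the meridian is homologous to its inverse, and $n=0$. If $n\neq0$, we choose $P$ of type (B) with exponent $|n|$, and we let $R_0$ be the identity or complex conjugation according to the sign of $n$. If $n=0$, we choose $P$ of type (C) and $R_0=I$. In this case $P$ has degree zero on the unit circle, where it depends only on $z_1$.

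In both cases the quotient of $F_0$ by the phase of $R_0P$ is a map from a component of $\pd T$ to $\SS^1$ that is null-homotopic on the fibers of $\pd T\to\Si$. It is therefore homotopic to a smooth function $e^{i\alpha(y)}$ of $y$ alone. Let $R(y)$ be $R_0$ followed by the rotation of angle $\alpha(y)$. Then $b_0$ is homotopic to $F_0|_{\pd T}$ in $\RR^2\setminus\{0\}$, so it has an extension $F$ homotopic to $F_0$. Steps 1--3 now prove the first assertion of the theorem.

Suppose that $M$ is orientable. If $L$ is null-homologous, the intersection number with a $2$-chain bounded by $L$ gives a map $F_0$ of degree $\pm1$ on every meridian. All the models then have $P(z)=z$, so $0$ is a regular value of $u$. Conversely, if $0$ is a regular value, the preimage of a generic ray is an oriented surface with boundary $L$. This completes the proof.

\section{Proof of Proposition~\ref{P.local}}\label{S.local}

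We may assume that $\Si$ has a single codimension $c$ and carries a single model. Until the last paragraph of the section we also assume that the normal bundle is trivial, so that $T=\Si\times B$. The following algebraic fact is what allows one scalar potential to control all $m$ components.

\begin{lemma}\label{L.alg}
Let $j\geq1$, and let $Y_i$ be a homogeneous harmonic polynomial of degree $n_i-j$, with $Y_i=0$ if $n_i<j$. If $\sum_iP_iY_i=0$ on the unit sphere, then all the $Y_i$ vanish.
\end{lemma}

\begin{proof}
Case (A) is clear. In case (B) the sum is the real part of $e^{-in\te}(Y_1+iY_2)$. This function has only negative Fourier frequencies, so it vanishes if its real part does. In case (C), suppose that $l$ is the largest index with $Y_l\neq0$. The homogeneous polynomial $\sum_{i\leq l}r^{2(l-i)}P_iY_i$ vanishes identically, so $r^2$ divides $P_lY_l$. This is impossible, because $r^2$ is irreducible over $\RR$ and divides no nonzero harmonic polynomial.
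\end{proof}

We first solve a linear problem on the normal ball, with a parameter $\xi$ that represents the frequency along $\Si$. Write $z=r\om$, and let $\|\cdot\|$ be the norm of $L^2(dr\,d\om)$ on $B$. For an $\RR^m$-valued function $w$, the notation $r^{a-n}w$ stands for $(r^{a-n_i}w_i)_{i=1}^m$. Let $\cX\subset L^2(B,\RR^m)$ be the Hilbert space with norm $\|f\|_\cX:=\|r^{1-n}f\|$.

\begin{lemma}\label{L.model}
For each $\xi\geq0$ there is a linear map $\cX\ni f\mapsto(w,W)$ such that $w\in H^2\cap H^1_0(B,\RR^m)$, the function $W$ is smooth and scalar, and
\[
(\De_z-\xi^2)w=f+WP\,.
\]
With $\rho:=1/(2+\xi)$ and constants independent of $\xi$, one has
\begin{equation}\label{estW}
\operatorname{supp}W\subset\{\rho/2\leq r\leq\rho\}\,,\qquad |\nabla^lW|\leq C_l\,\rho^{-l-\frac32}\|f\|_\cX\quad(l\geq0)\,,
\end{equation}
\begin{gather}
(1+\xi)\|r^{-n}w\|+\sup_{0<r<1}\|r^{-n}w(r\,\cdot\,)\|_{L^2(\SS^{c-1})}\leq C\|f\|_\cX\,,\label{est0}\\
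\|r^{1-n}\nabla w\|+\|r^{2-n}\nabla^2w\|+\xi\|r^{2-n}\nabla w\|+\xi^2\|r^{2-n}w\|\leq C\|f\|_\cX\,.\label{est2}
\end{gather}
The map commutes with the orthogonal transformations of $z$ that leave $P$ invariant.
\end{lemma}

\begin{proof}
For $l\geq0$, let $\ga_l(t)$, $0<t\leq1/\rho$, be the solution of
\[
\ga''+\frac{c-1}t\ga'-\frac{l(l+c-2)}{t^2}\ga=\rho^2\xi^2\ga\,,\qquad\ga(1)=1\,,\quad\ga(1/\rho)=0\,.
\]
It depends continuously on $\xi\in[0,\infty]$, where for $\xi=\infty$ we set $\rho\xi=1$ and take the solution that decays at infinity. As $t\to0$, it is asymptotic to a positive multiple of $t^{2-c-l}$, or of $|\log t|$ if $c=2$ and $l=0$. Uniformly in $\xi$, it is bounded by $Ct^{2-c-l}(1+|\log t|)$ for $t\leq1$ and, by comparison, by $Ce^{-t/2}$ for $t\geq1$.

Let $a$ range over the triples $(i,l,Y)$ with $0\leq l<n_i$ and $Y$ in a basis of the spherical harmonics of degree $l$. Denoting by $\mathbf e_i$ the standard basis of $\RR^m$, put
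\[
\phi_a(z):=\rho^{-n_i}\ga_l(r/\rho)\,Y(\om)\,\mathbf e_i\,,\qquad\psi_a(t\om):=t^{n_i}\ga_l(t)\,P_i(\om)Y(\om)\,.
\]
Then $(\De_z-\xi^2)\phi_a=0$ away from the origin, $\phi_a=0$ on $\pd B$, and $P\cdot\phi_a=\psi_a(z/\rho)$.

The functions $\psi_a$ are linearly independent on every annulus. Indeed, by analyticity a nontrivial linear relation would hold for all small $t$. Let $j$ be the least value of $n_i-l$ that occurs in it. The terms with $n_i-l=j$ have order $t^{j+2-c}$, with an extra logarithm when $c=2$ and $l=0$, and all other terms are smaller. The coefficient of the leading order would then contradict Lemma~\ref{L.alg}.

Fix a nonzero smooth function $\chi\geq0$ supported in $[\frac12,1]$. The Gram matrix $\int\chi(|\zeta|)\psi_a\psi_{a'}\,d\zeta$ is positive definite for each $\xi\in[0,\infty]$, hence uniformly so. We define $W$ as the unique linear combination of the functions $\chi(r/\rho)\psi_a(z/\rho)$ such that
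\begin{equation}\label{moments}
\int_B(f+WP)\cdot\phi_a\,dz=0\qquad\text{for all }a\,.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\Big|\int_Bf\cdot\phi_a\,dz\Big|\leq C\rho^{c-\frac32}\|f\|_\cX\Big(\int_0^{1/\rho}t^{2(n_i+c-2)}\ga_l^2\,dt\Big)^{\frac12}\leq C\rho^{c-\frac32}\|f\|_\cX\,.
\]
The matrix of the system~\eqref{moments} is $\rho^c$ times the Gram matrix, so~\eqref{estW} follows. In particular $\|f+WP\|_\cX\leq C\|f\|_\cX$. We define $w$ by solving the Dirichlet problem. The equivariance is clear from uniqueness.

By density, it suffices to prove the estimates on $w$ when $f$ is smooth and vanishes near the origin. Fix a component $i$ and write $n=n_i$. Let $r^nv(r)$ and $r^{n-1}G(r)$ be the coefficients of $w_i$ and of $f_i+WP_i$ along a normalized spherical harmonic of degree $l$. Then $v(1)=0$ and
\[
rv''+\kappa v'+\frac Arv-\xi^2rv=G\,,
\]
where $\kappa:=2n+c-1$ and $A:=n(n+c-2)-l(l+c-2)$.

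If $l<n$, then $A>0$, and Green's identity and~\eqref{moments} show that $v$ vanishes near $0$. If $l=n$, then $A=0$ and $v$ is smooth. In both cases, multiplying by $v'$ and integrating over $(0,1)$ gives
\[
\frac12v'(1)^2+\Big(\kappa-\frac12\Big)\int v'^2+\frac A2\int\frac{v^2}{r^2}+\frac{\xi^2}2\int v^2=\int Gv'\,.
\]
If $l>n$, then $-A\geq\kappa$ and $v=O(r)$. Multiplying by $-v/r$ gives
\[
\int v'^2+\Big(-A-\frac\kappa2\Big)\int\frac{v^2}{r^2}+\xi^2\int v^2=-\int G\,\frac vr\,.
\]
In all cases $\int(v'^2+\xi^2v^2)\leq C\int G^2$, with $C$ independent of $l$ and $\xi$. Since $\sup v^2\leq\int v'^2$, summing over the spherical harmonics proves~\eqref{est0}. Finally, the local $H^2$ estimate for $\De_z-\xi^2$, whose constant does not depend on $\xi$, can be applied on dyadic annuli after rescaling. It bounds the left side of~\eqref{est2} by $C\|r^{2-n}(f+WP)\|+C\|r^{-n}w\|$.
\end{proof}

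We now pass to the tube. In the variables $y$ and $x=\eta z$ the metric has the form
\begin{equation}\label{fermi}
g_\Si+|dx|^2+O(|x|)\,.
\end{equation}
Consequently
\[
\eta^2R^{-1}\De R=\De_z+\eta^2\De_\Si+\eta\,\cE\,,
\]
where $\cE$ is a finite sum of terms of two kinds. Let $X$ range over a finite spanning family of vector fields on $\Si$, and let $D,D'$ denote any of the operators $\pd_{z_l}$ and $\eta X$. The terms of the first kind are $z_jDD'$ and $D$, with scalar coefficients. Those of the second kind are $\eta X$, $z_j\pd_{z_l}$ and $1$, with matrix coefficients. They come from the derivatives of $R$, so they occur only when $m=2$, in which case $|n_1-n_2|\leq1$. All coefficients are bounded in $C^\infty(\Si\times B)$ uniformly in $\eta\leq1$.

Let $e_\alpha$ be an orthonormal basis of eigenfunctions of $-\De_\Si$, with eigenvalues $\mu_\alpha$. For $f=\sum f_\alpha(z)e_\alpha(y)$ set
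\[
\|f\|_s^2:=\sum(1+\mu_\alpha)^s\|f_\alpha\|_\cX^2\,.
\]
Applying Lemma~\ref{L.model} to each $f_\alpha$ with $\xi=\eta\sqrt{\mu_\alpha}$, we obtain $\sS f:=\sum w_\alpha e_\alpha$ and $\sV f:=\sum W_\alpha e_\alpha$. The operators $\sS$ and $\sV$ commute with $\De_\Si$, and
\[
(\De_z+\eta^2\De_\Si)\sS f=f+(\sV f)P\,,\qquad\sS f|_{\pd T}=0\,.
\]

In the following estimates the constants do not depend on $\eta$. Each factor $\eta X$ costs a factor $1+\xi$, so~\eqref{est0} and~\eqref{est2} give, for every integer $s\geq0$,
\begin{equation}\label{estE}
\|\cE\sS f\|_s\leq C_s\|f\|_s\,,\qquad\|\cE P\|_s\leq C_s\,.
\end{equation}
For the terms of the second kind we have used that $r^{1-n_i}\leq r^{-n_j}$. Next, \eqref{estW} and~\eqref{est0} give
\begin{equation}\label{mixed}
\int_0^1\sup_\om\|r\,\sV f\|_{H^s(\Si)}^2\,dr+\sup_r\int_{\SS^{c-1}}\|r^{-n}\sS f\|^2_{H^s(\Si)}\,d\om\leq C_s\|f\|_s^2\,.
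\end{equation}
Put $K:=\max n_i$ and fix an even integer $s_0\geq\dim\Si+K+6$. For $s\geq s_0$ the space $H^s(\Si)$ is an algebra, so~\eqref{mixed} implies
\begin{equation}\label{prod}
\|(\sV f)(\sS f')\|_s\leq C_s\|f\|_s\|f'\|_s\,.
\end{equation}
By~\eqref{estW} and Sobolev embedding on $\Si$,
\begin{equation}\label{VK}
\|\sV f\|_{C^K(\Si\times B)}\leq C\|f\|_{s_0}\,,
\end{equation}
and $\sV f$ is smooth if $\|f\|_s<\infty$ for all $s$.

Let $h$ be the harmonic function in $T$ with boundary values $b-b_0$. Let $\chi_1(r)$ be a cutoff that equals $0$ for $r\leq\frac12$ and $1$ for $r\geq\frac34$. We look for the solution in the form
\[
w=R(P+\sS f)+\chi_1h\,,\qquad W_b=\eta^{-2}\,\sV f\,.
\]
The boundary condition holds automatically. Since $\chi_1\sV f=0$, the equation $\De w=W_bw$ is equivalent to
\begin{equation}\label{fix}
f=-\eta\,\cE P-f_b-\eta\,\cE\sS f+(\sV f)(\sS f)\,,\qquad f_b:=\eta^2R^{-1}\De(\chi_1h)\,.
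\end{equation}
The function $f_b$ is smooth and supported in $\{\frac12\leq r\leq\frac34\}$. By interior estimates, given $\eta$ we can choose $\ep\leq\eta$ so that $\|f_b\|_{s_0}+\|f_b\|_{C^K}\leq\eta$ for all $b\in\cB$. By~\eqref{estE} and~\eqref{prod}, for small $\eta$ the right side of~\eqref{fix} is a contraction of a ball $\{\|f\|_{s_0}\leq C\eta\}$. Its fixed point depends continuously on $b$, and~\eqref{VK} gives all the claims about $W_b$ except smoothness.

To prove smoothness, let $f_j$ be the Picard iterates starting from $0$. We show by induction on the even integer $s>s_0$ that they are bounded in the norm $\|\cdot\|_s$. Apply $\La:=(1-\De_\Si)^{s/2}$ to the recursion. The top order terms are
\[
-\eta\,\cE\sS\La f_j+(\sV\La f_j)(\sS f_j)+(\sV f_j)(\sS\La f_j)\,.
\]
By~\eqref{estE} and~\eqref{mixed}, their $\|\cdot\|_0$ norm is at most $C\eta\|f_j\|_s$ with $C$ \emph{independent of $s$}. The commutator $[\La,\cE]\sS f_j$ is bounded by $C_s\|f_j\|_{s-1}$. In each of the remaining terms of the Leibniz formula, both factors carry at most $s-1$ derivatives and one of them carries at most $s/2$. We estimate that one in $L^\infty(\Si)$. If $C\eta\leq\frac14$, we obtain
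\[
\|f_{j+1}\|_s\leq C_{s,\eta}+\tfrac14\|f_j\|_s+C_s\big(1+\|f_j\|_{s-2}\big)\|f_j\|_{s-1}\,.
\]
Since $\|f_j\|_{s-1}^2\leq\|f_j\|_s\|f_j\|_{s-2}$, the induction hypothesis yields $\|f_{j+1}\|_s\leq\frac12\|f_j\|_s+C'_{s,\eta}$. Hence $\|f\|_s<\infty$ for all $s$, and $W_b$ is smooth.

It remains to locate the zeros. The function $w':=R\,\sS f$ lies in $H^2(T)$, vanishes on $\pd T$, and solves
\[
(\eta^2\De-\sV f)w'=(\sV f)RP-\eta R\,\cE P-Rf_b\,.
\]
The right side is smooth and is $O(\eta)$ in $C^K$. Therefore $w'$ is smooth, and it is $O(\eta)$ by the barrier $1-r^2$. The rescaled tubes $(T,\eta^{-2}g_0)$ have uniformly bounded geometry, so Schauder estimates show that the $z$-derivatives of $\sS f$ of order at most $K$ are $O(\eta)$. By~\eqref{mixed}, the $i$-th component of $\sS f$ vanishes to order at least $n_i$ on $\Si$. Taylor's formula and the bound $|h|\leq\eta$ now give
\[
\big|(R^{-1}w)_i-P_i(z)\big|\leq C\eta\,r^{n_i}\qquad\text{in }T\,.
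\]
Since $\max_ir^{-n_i}|P_i(z)|$ is bounded away from zero, assertion (2) follows for small $\eta$.

Finally, suppose that the model is of type (C) and that only a unit normal field is given. Let $\widetilde\Si\to\Si$ be the principal $O(c-1)$-bundle of orthonormal normal frames with that first vector; for $c=2$ it is a double cover. Its pullback to $T$ is $\widetilde\Si\times B\to T$. Give this space the Kaluza--Klein metric defined by $g_0$, the pullback of a connection on $\widetilde\Si$ and a bi-invariant metric on the group. The projection intertwines the Laplacians, and the metric has the form~\eqref{fermi}, which is all that we have used. So the argument applies on $\widetilde\Si\times B$. The data $P$, $R$ and $b$ are invariant under the group, which commutes with $\sS$, $\sV$ and $\cE$. Hence $f$, $W_b$ and $w$ are invariant and descend to $T$. \qed

\section{Proof of Proposition~\ref{P.global}}\label{S.global}

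We begin by replacing the map $F$ with a labeled cover of $\Om$. The labels will be the values of $u$ on the conductors.

\begin{lemma}\label{L.cover}
There are $N\geq m+k$ compact connected sets $A_1,\dots,A_N$ covering $\Om$, and labels $p_1,\dots,p_N\in\RR^m$, such that:
\begin{itemize}
\item[(a)] For each $x\in\Om$, the convex hull of $\{p_j:x\in A_j\}$ does not contain $0$.
\item[(b)] $|p_j-b_0(x)|<\ep/2$ whenever $x\in A_j\cap\pd\Om$.
\item[(c)] Any two of the sets $A_j$ intersect.
\item[(d)] The origin is an interior point of the convex hull of all the labels.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $m\geq3$. Take the $d$-simplices of a fine triangulation of $\Om$, and label each one with a vector close to the values of $F$ on it. Add some small disjoint balls inside one simplex, with labels chosen so that (d) holds and $N\geq m+k$. We can assume that any three labels are linearly independent. Then (a) and (b) hold. For each pair $j<l$, add to $A_j$ an arc that joins it to $A_l$ in the interior of $\Om$. Since $d\geq3$, the arcs can be chosen disjoint from one another and from the $(d-2)$-skeleton. A point of an arc lies in at most three of the sets, so (a) is preserved.

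Now let $m=2$. Remove from $\Om$ a collar $\pd\Om\times[0,1)$, and call the rest $\Om'$. There is a smooth map $\te:\Om'\to\SS^1$ that is surjective on fundamental groups and whose value at $(x,1)$ is within $\pi/12$ of the phase of $b_0(x)$. Choose three equally spaced regular values of $\te$ and $\te|_{\pd\Om'}$. They cut $\SS^1$ into three arcs, with midpoints $q_0,q_1,q_2$. Their preimages are hypersurfaces, which we call walls. The walls cut $\Om'$ into finitely many connected regions, each colored by one of the $q_a$.

We now merge regions, in the manner of Stallings' folds~\cite{St}. If a region has two distinct neighbors of the same color, we join them by a thin tube through its interior and give the tube their color. As $d\geq3$, the first region remains connected. This operation reduces the number of regions. It changes neither the coloring of $\pd\Om'$ nor the intersection numbers of loops with the wall between $q_0$ and $q_1$, and these numbers take all integer values. When no such operation is possible, each region has at most one neighbor of each of the other two colors. The adjacency graph is then a path, or a cycle of length $3l$ along which the colors rotate. The intersection numbers vanish in the first case and are multiples of $l$ in the second. So there are exactly three regions, and they are mutually adjacent. We label them $q_0,q_1,q_2$, which gives (d).

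The other sets are the products $\tau\times[0,1]$, where $\tau$ runs over the top simplices of a fine triangulation of $\pd\Om$, together with enough small disjoint balls inside one region to have $N\geq m+k$. We label $\tau\times[0,1]$ with a vector close to $b_0|_\tau$, and we choose all labels pairwise linearly independent. Then (b) holds. So does (a), because the labels at a point $(x,s)$ of the collar make an acute angle with $b_0(x)$.

To obtain (c), we attach arcs to the sets other than the three regions. An arc with label $p$ can run through the interior of any region without violating (a). It can also cross any wall, except the one between the two colors whose cone contains $-p$. So it can reach all three regions. Two arcs with labels $p$ and $p'$ can end at a common interior point of the region $q_a$, provided that $-q_a$ is not in the cone spanned by $p$ and $p'$. This holds for some $a$, since that cone has angle less than $\pi$. As $d\geq3$, all other intersections of the arcs with one another and with the balls can be avoided.
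\end{proof}

By compactness, there is $\ell>0$ such that (a) and (b) remain true with the condition $x\in A_j$ replaced by $\dist(x,A_j)\leq3\ell$. We take $\ell$ smaller than the injectivity radius and than the distance from $\Om$ to $\{r\leq\frac12\}$. Let $c_1>0$ be a lower bound for the distance from the origin to the convex hulls in this strengthened form of (a).

Next we construct the conductors. Choose a connected relatively open neighborhood of $A_j$ in $\Om$, contained in the $\ell$-neighborhood of $A_j$, and let $O_j$ be its intersection with the interior of $\Om$. The sets $O_j$ are connected and meet pairwise. For a small $\de\leq\ell/4$, take a maximal $5\de$-separated subset $Z$ of $\{x\in\Om:\dist(x,\pd\Om)\geq3\de\}$, and assign each $x\in Z$ to an index $j$ with $x\in A_j$.

Since $d\geq3$, there are embedded trees, one in each $O_j$, that contain the assigned points and are disjoint except that any two share one endpoint outside $Z$. We thicken the trees and pull them slightly apart at the common endpoints. We then apply a diffeomorphism, supported in the balls of radius $2\de$ centered at $Z$, that expands a small neighborhood of each center. This yields disjoint compact connected smooth domains $E_j$ in the interior of $\Om$, and disjoint coordinate cubes $C_{jl}\cong[-2,2]^d$ for $j<l$, with the following properties:
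\begin{itemize}
\item The union of the $E_j$ contains the balls of radius $\de$ centered at $Z$.
\item $E_j$ lies within distance $2\ell$ of $A_j$, and $C_{jl}$ lies in the interior of $\Om$ within distance $2\ell$ of both $A_j$ and $A_l$.
\item $C_{jl}$ meets only $E_j$ and $E_l$, in the sets $\{x_d\leq0\}$ and $\{x_d\geq1\}$ respectively.
\end{itemize}
Each cube will act as an adjustable capacitor. Fix $\chi\in C_c^\infty((-2,2)^{d-1})$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]^{d-1}$. Given parameters $t=(t_{jl})_{j<l}$ in $(0,1]$, we enlarge $E_l\cap C_{jl}$ to
\[
\{x_d\geq1-(1-t_{jl})\chi(x_1,\dots,x_{d-1})\}\,.
\]
From now on $E_j$ denotes the resulting domain, which depends on $t$. We put $E:=\bigcup E_j$ and $D:=M\setminus E$.

Extend the potentials $W_b$ by zero, and let $\cW$ be their closed convex hull in $C^0(M)$. This is a compact set, and its elements are supported in $\{r\leq\frac12\}$ and satisfy the bound in~\eqref{mp}. The next lemma deals with perfect conductors.

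\begin{lemma}\label{L.perfect}
If $\de$ is small enough, the following holds for all $t$ and all $W\in\cW$.
\begin{enumerate}
\item The first Dirichlet eigenvalue of $-\De+W$ on $D$ is positive. The solution $h_j$ of $\De h_j=Wh_j$ in $D$ with $h_j=\de_{jl}$ on $E_l$ satisfies $0\leq h_j\leq4$.
\item The map $U:=\sum p_jh_j$ satisfies $|U|\geq c_1/2$ in $\Om$ and $|U-b_0|\leq3\ep/4$ on $\pd\Om$.
\item Let $Q_{jl}:=\int_D(\nabla h_j\cdot\nabla h_l+Wh_jh_l)$. There are constants $\La_0,c_2>0$, independent of $t$ and $W$, such that for $j<l$
\[
-Q_{jl}\leq\La_0\ \text{ if }t_{jl}=1\,,\qquad-Q_{jl}\geq c_2/t_{jl}\ \text{ if }t_{jl}\leq\tfrac12\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a continuous, possibly vector-valued function on $M$ that equals a constant $H_j$ on each $E_j$ and solves $\De H=\tau WH$ in $D$ for some $\tau\in[0,1]$. For $x\in\Om$, let $K_x$ be the convex hull of those $H_j$ for which $E_j$ meets the ball $B(x,\ell)$. In this ball the function $\dist(H,K_x)$ is nonnegative, subharmonic, and zero on $E$. For $C\de\leq\rho\leq\ell$, the set $E$ fills a fixed fraction of $B(x,\rho)$. By the weak Harnack inequality~\cite[Theorem 8.18]{GT}, the supremum of this function decreases by a fixed factor from $B(x,4\rho)$ to $B(x,\rho)$. Iterating, we get
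\begin{equation}\label{locality}
\dist(H(x),K_x)\leq\vartheta\sup_M|H|\,,\qquad\vartheta:=C(\de/\ell)^\alpha\,,
\end{equation}
with $C,\alpha>0$ independent of $\de$, $t$ and $W$. By~\eqref{mp} we have $\sup_M|H|\leq2\sup_\Om|H|$. Hence $\sup_M|H|\leq4\max|H_j|$ once $\vartheta\leq\frac14$.

In particular, $0$ is not a Dirichlet eigenvalue of $-\De+\tau W$ for any $\tau\in[0,1]$. By continuity the first eigenvalue is positive, the maximum principle holds, and (1) follows. Assertion (2) follows from~\eqref{locality} and the strengthened forms of (a) and (b), if $\de$ is small.

For (3), Green's formula gives $-Q_{jl}=\int_{\pd E_l}\pd_nh_j$, where the normal points into $D$. Note that $\pd_nh_j\geq0$ on $\pd E_i$ for all $i\neq j$. If $t_{jl}=1$, there is a smooth function $\zeta\geq0$, independent of the other parameters, that equals $1$ near $E_l$ and $0$ near $E_j$. Then
\[
-Q_{jl}\leq\sum_{i\neq j}\int_{\pd E_i}\zeta\,\pd_nh_j=\int_Dh_j(\De\zeta-W\zeta)\leq\La_0\,.
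\]
If $t_{jl}\leq\frac12$, consider a coordinate cylinder of radius and height $t_{jl}$ between the two flat plates in $C_{jl}$. There $h_j$ dominates the harmonic function that equals $1$ on the base and $0$ on the rest of the boundary. After rescaling, Hopf's lemma gives $\pd_nh_j\geq c_3/t_{jl}$ at the center of the top, with $c_3>0$ uniform. Integrating over the part of the upper plate above $[-\frac12,\frac12]^{d-1}$ gives the lower bound.
\end{proof}

We fix such a $\de$ and choose the matrix that we want to realize. Let $\Pi\subset\RR^N$ be the space of vectors $(\zeta\cdot p_j)_{j=1}^N$ with $\zeta\in\RR^m$. By (d), it has dimension $m$ and is orthogonal to a vector $a$ with positive entries. Since $N\geq m+k$, there is a symmetric matrix $Q'$ with kernel $\Pi\oplus\RR a$ and exactly $k-1$ negative eigenvalues. For large $\tau$, the matrix
\[
Q^*:=Q'-\tau\,aa^{T}
\]
has kernel $\Pi$, exactly $k$ negative eigenvalues, and off-diagonal entries less than $-\La_0-1$.

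Choose $t_0\leq\frac12$ with $c_2/t_0>\max|Q^*_{jl}|+1$. Then choose $\La_1$ larger than $|Q_{jj}|+|Q^*_{jj}|+1$ for all $j$, all $W\in\cW$ and all $t$ with entries in $[t_0,1]$. Our parameters $(W,t,v)$ range over the compact convex set
\[
\cK:=\cW\times[t_0,1]^{N(N-1)/2}\times[-\La_1,\La_1]^N\,.
\]

Now we replace the perfect conductors by smooth coefficients. Let $s_j$ be the signed distance to $\pd E_j$, positive inside. Fix smooth functions $\beta_j\geq0$ of integral $1$, supported in the interior of $E_j$ for all $t$. Fix also a smooth nondecreasing function $\varkappa$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For large $\nu$, define $\cL$ and $\fq$ as in Step~1 with
\[
\si:=1+\nu\sum_j\varkappa(\nu s_j)\,,\qquad V:=W+\sum_jv_j\beta_j\,.
\]
Let $\cH$ be the space of functions $e\in H^1(M)$ with $\int\beta_je=0$ for all $j$.

\begin{lemma}\label{L.finite}
For large $\nu$, the form $\fq$ is positive definite on $\cH$ for all parameters in $\cK$. Let $h_j^\nu$ be the unique function that is $\fq$-orthogonal to $\cH$ and satisfies $\int\beta_lh_j^\nu=\de_{jl}$, and set $Q^\nu_{jl}:=\fq(h_j^\nu,h_l^\nu)$. Then, as $\nu\to\infty$ and uniformly on $\cK$,
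\[
Q^\nu_{jl}-Q_{jl}-v_j\de_{jl}\to0\,,\qquad\|h_j^\nu-h_j\|_{C^0(M)}\to0\,.
\]
\end{lemma}

\begin{proof}
The domains $E_j$ range over a compact family of smooth connected domains, so all constants below are uniform. We apply the Poincar\'e and trace inequalities on $\{s_j\geq1/\nu\}$, where $\si=1+\nu$, and integrate along normal lines across the remaining layer. This gives
\begin{equation}\label{poinc}
\int_Ee^2+\int_{\pd E}e^2\leq\frac C\nu\int_M\si|\nabla e|^2\qquad\text{for }e\in\cH\,.
\end{equation}

Suppose that there were sequences $\nu\to\infty$ and $e_\nu\in\cH$ with $\|e_\nu\|_{L^2}=1$ and $\limsup\fq(e_\nu,e_\nu)\leq0$. Along a subsequence, the parameters converge and $e_\nu\to e$ weakly in $H^1$ and strongly in $L^2$. By~\eqref{poinc}, $e$ vanishes on the limiting set $E$. Moreover $\|e\|_{L^2}=1$ and $\int(|\nabla e|^2+We^2)\leq0$, which contradicts Lemma~\ref{L.perfect}(1). Since $V$ is bounded, we conclude that for large $\nu$
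\[
\int_M(\si|\nabla e|^2+e^2)\leq C\,\fq(e,e)\qquad\text{for }e\in\cH\,.
\]

The functions $h_l$ are bounded in $C^1(\overline D)$, so for $e\in\cH$ we have
\[
|\fq(h_l,e)|=\Big|\int_{\pd E}e\,\pd_nh_l\Big|\leq C\nu^{-\frac12}\,\fq(e,e)^{\frac12}\,.
\]
Take $e:=h_j^\nu-h_j\in\cH$. As $\fq(e,e)=-\fq(h_j,e)$, we get $\fq(e,e)\leq C/\nu$. Therefore
\[
Q^\nu_{jl}=\fq(h_j+e,h_l)=Q_{jl}+v_j\de_{jl}+O(1/\nu)\,.
\]

It remains to show that $e\to0$ uniformly. We know that $e\to0$ in $L^2$ and that $\cL h^\nu_j=\sum_lQ^\nu_{jl}\beta_l$. By interior estimates, $e\to0$ uniformly at any fixed positive distance from $\pd E$. Choose $s_*>0$ so that the collars $\{|s_l|\leq s_*\}$ are smooth and disjoint and do not meet $T$ or the supports of the $\beta_i$. In such a collar $\Div(\si\nabla h_j^\nu)=0$, and $\si$ is a function of $s=s_l$ alone. If $A\geq\sup|\De s_l|$, the function
\[
\Psi(s):=\int_s^{s_*}\frac{\exp(As')}{\si(s')}\,ds'
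\]
satisfies $\Div(\si\nabla\Psi)\leq0$. Furthermore $\Psi(-s_*)$ is bounded away from zero and $\Psi(0)=O(1/\nu)$. The maximum principle gives $|h_j^\nu-\de_{jl}|\leq o(1)+C\Psi$ in the collar, so $e\to0$ uniformly on $E$. In $D$ we have $\De e=We$, and comparison with $\sum_lh_l$ yields $\sup_D|e|\leq4N\sup_E|e|$.
\end{proof}

We can now finish the proof. Fix $\nu$ so large that, for all parameters in $\cK$, the errors $Q^\nu_{jl}-Q_{jl}-v_j\de_{jl}$ are less than $1$ in absolute value and the map
\[
u:=\sum_jp_jh_j^\nu
\]
satisfies $|u-U|<\min\{c_1/2,\ep/4\}$. By Lemma~\ref{L.perfect}(2), $u$ has no zeros in $\Om$ and $b:=u|_{\pd T}$ belongs to $\cB$. For this fixed $\nu$, both $b$ and $Q^\nu$ depend continuously on the parameters. Define a continuous map of $\cK$ into itself by
\[
W\mapsto W_b\,,\qquad t_{jl}\mapsto\big[t_{jl}+Q^*_{jl}-Q^\nu_{jl}\big]\,,\qquad v_j\mapsto\big[v_j+Q^*_{jj}-Q^\nu_{jj}\big]\,,
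\]
where the brackets denote the nearest point of $[t_0,1]$ or of $[-\La_1,\La_1]$, respectively. By Schauder's theorem, this map has a fixed point.

By Lemma~\ref{L.perfect}(3) and our choice of constants, $Q^*_{jl}-Q^\nu_{jl}$ is negative when $t_{jl}=1$ and positive when $t_{jl}=t_0$. Likewise, $Q^*_{jj}-Q^\nu_{jj}$ has the sign opposite to that of $v_j$ when $|v_j|=\La_1$. So at the fixed point no $t_{jl}$ or $v_j$ is an endpoint of its interval, and therefore $Q^\nu=Q^*$. Also $W=W_b$, so the coefficients of $\cL$ are smooth and satisfy (1).

Finally, $H^1(M)$ is the $\fq$-orthogonal direct sum of $\cH$, on which $\fq$ is positive definite, and the span of the $h_j^\nu$, on which $\fq$ has matrix $Q^*$. Hence $\cL$ has exactly $k$ negative eigenvalues. Its kernel corresponds to $\Pi$, so the $m$ components of $u$ form a basis of it. \qed

\section{Higher dimensional analogs of the main theorem}\label{S.higher}

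Let $(M,g_0)$ be closed and connected, of dimension $d\geq3$, and fix integers $k\geq1$ and $m\geq2$. We say that a metric \emph{realizes} a closed submanifold $\Si$ if its eigenvalues satisfy~\eqref{spec} and
\[
u_k^{-1}(0)\cap\cdots\cap u_{k+m-1}^{-1}(0)=\Si\,.
\]
It does so \emph{transversely} if the gradients of these $m$ functions are linearly independent along $\Si$. Neither condition depends on the choice of a basis of the eigenspace.

It was proved in~\cite{EHP} that, for $k=1$, a connected submanifold of codimension $m$ with trivial normal bundle is a component of such a transverse intersection for some metric. For the whole intersection, the obvious necessary condition is also sufficient.

\begin{theorem}\label{T.trans}
Let $\Si\subset M$ be a nonempty closed submanifold of codimension $m$, not necessarily connected. The following are equivalent:
\begin{enumerate}
\item $\Si$ is the zero set of a smooth map $M\to\RR^m$ having $0$ as a regular value.
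\item Some metric realizes $\Si$ transversely.
\item Some metric conformal to $g_0$ and of the same volume realizes $\Si$ transversely.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (1) to (3) needs proof. Let $G$ be the map in (1). Its differential trivializes the normal bundle. By polar decomposition, there is an orthonormal normal frame in which $G(y,z)=\eta A(y)z+O(\eta^2)$, with $A(y)$ symmetric and positive definite. Take the model (A) with $R=I$, so that $b_0=z$. For small $\eta$ we have $G\cdot b_0>0$ on $\pd T$. Hence $b_0$ is homotopic to $G|_{\pd T}$ in $\RR^m\setminus\{0\}$, and it extends to $\Om$. If $m=2$, the extension has degree one on a meridian, so it is surjective on fundamental groups. Propositions~\ref{P.local} and~\ref{P.global} and Lemma~\ref{L.conf} give (3).
\end{proof}

Without transversality the multiplicity need not be related to the codimension, and there is an obstruction only for $m=2$.

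\begin{theorem}\label{T.high}
Let $\Si\subset M$ be a closed submanifold, possibly empty. Suppose that each of its components has codimension at least two and admits a nowhere vanishing normal vector field.
\begin{enumerate}
\item If $m\geq3$, or if $m=2$ and $H^1(M\setminus\Si;\RR)\neq0$, then some metric conformal to $g_0$ and of the same volume realizes $\Si$.
\item If $H^1(M\setminus\Si;\RR)=0$, then $\Si$ is not the nodal set of any nonconstant complex-valued eigenfunction of any metric.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m\geq3$, take the model (C) on every component. Since $(P_1,P_2)$ does not vanish on the unit sphere, the linear homotopy from $b_0$ to the constant map $\mathbf e_3$ avoids the origin. So $b_0$ extends to $\Om$.

If $m=2$, the hypothesis provides a map $F_0:\Om\to\SS^1$ that is surjective on fundamental groups, and we choose the models as in Step~4. In codimension two, a normal bundle with a unit section is either trivial or nonorientable, so that argument is unchanged. In higher codimension, $F_0$ is null-homotopic on the normal spheres and we use (C). In all cases Steps 1--3 prove (1).

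For (2), suppose that $u$ is such an eigenfunction, and compute with its metric. On $M\setminus\Si$ we can write $u=|u|e^{i\te}$ with $\te$ smooth and real-valued. The vector field $J:=\Imag(\bar u\nabla u)=|u|^2\nabla\te$ is bounded and divergence-free, so
\[
\Div\big((\arctan\te)\,J\big)=\frac{|u|^2|\nabla\te|^2}{1+\te^2}\,.
\]
Integrate over the complement of a tube of radius $\eta$ around $\Si$. The boundary term is $O(\eta)$, so $\te$ is constant on the connected set $M\setminus\Si$. This is impossible, because $u$ has mean zero.
\end{proof}

\begin{remark}
For $\Si=\emptyset$, assertion (2) is due to Gichev~\cite{Gi} (see also Donnelly~\cite{Do}), and the proof above is a variant of the usual argument with the phase of $u$. Assertion (1) gives a converse in every conformal class. Assertion (2) also shows that in higher dimensions the additional components allowed in~\cite{EHP} cannot always be removed, even if transversality is given up. For instance, $\SS^2\times\{\mathrm{pt}\}\subset\SS^2\times\SS^2$ has trivial normal bundle and simply connected complement.
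\end{remark}

\begin{remark}
The hypothesis on the normal field in Theorem~\ref{T.high} holds automatically when $2\dim\Si<d$, and in particular when $d=3$. It is not used in the proof of (2). We do not know whether it can be dropped from (1) when $d\geq4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADLT}
A. Agrachev, N. Da Ponte, A. Lerario, M. Testa, Flexibility of Laplace--Beltrami eigenfunctions under metric variation, arXiv:2611.03568.

\bibitem{CS}
M. Camar-Eddine, P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, Math. Models Methods Appl. Sci. 12 (2002) 1153--1176.

\bibitem{CdV1}
Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien, Comment. Math. Helv. 61 (1986) 254--270.

\bibitem{CdV2}
Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, Ann. Sci. \'Ecole Norm. Sup. 20 (1987) 599--615.

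\bibitem{Do}
H. Donnelly, Winding numbers and eigenfunctions of the Laplacian, Ann. Global Anal. Geom.

\bibitem{EHP}
A. Enciso, D. Hartley, D. Peralta-Salas, Laplace operators with eigenfunctions whose nodal set is a knot, J. Funct. Anal. 271 (2016) 182--200.

\bibitem{EHP2}
A. Enciso, D. Hartley, D. Peralta-Salas, A problem of Berry and knotted zeros in the eigenfunctions of the harmonic oscillator, arXiv:1503.05101.

\bibitem{EP}
A. Enciso, D. Peralta-Salas, Eigenfunctions with prescribed nodal sets, J. Differential Geom. 101 (2015) 197--211.

\bibitem{EPS}
A. Enciso, D. Peralta-Salas, S. Steinerberger, Prescribing the nodal set of the first eigenfunction in each conformal class, arXiv:1503.05105.

\bibitem{EPT}
A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, High-energy eigenfunctions of the Laplacian on the torus and the sphere with nodal sets of complicated topology, arXiv:1810.09277.

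\bibitem{Gi}
V.M. Gichev, A note on common zeroes of Laplace--Beltrami eigenfunctions, Ann. Global Anal. Geom. 26 (2004) 201--208.

\bibitem{GT}
D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{KW}
J.L. Kazdan, F.W. Warner, Scalar curvature and conformal deformation of Riemannian structure, J. Differential Geom. 10 (1975) 113--134.

\bibitem{Kr}
Y. Krauz, Constructing Riemannian metrics with prescribed nodal sets for Laplacian eigenfunctions, arXiv:2501.06352.

\bibitem{St}
J.R. Stallings, Topology of finite graphs, Invent. Math. 71 (1983) 551--565.

\end{thebibliography}

\end{document}
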